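\documentclass[12pt]{article}

\usepackage[margin=1.20in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Optimal homogenization rates for $k$-Hessian equations with periodic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1\leq k\leq n$, let $\mu$ be a periodic measure with unit mass per cell, and let $\mu_\eps$ be its rescaling to period $\eps$. We compare the $k$-admissible solutions of
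\[
\sigma_k[u^\eps]=f(x,x/\eps)\,\mu_\eps,\qquad \sigma_k(D^2u)=\overline f(x):=\int_{\T^n}f(x,y)\,d\mu(y)
\]
that agree on the boundary of a bounded convex or $C^2$ domain $\Omega$. Suppose that $f\geq0$ is $C^{m,\alpha}$ in $x$, where $m\in\{0,1\}$ and $0<\alpha\leq1$, and merely Borel in $y$, that $\overline f$ is positive, and that $u\in C^{2,\beta}(\overline\Omega)$ for some $\beta>0$. We show that
\[
\|u^\eps-u\|_{L^\infty(\Omega)}\leq C\eps^{m+\alpha},\qquad\forall\,0<\eps\leq1.
\]
For $k>n/2$, the measure $\mu$ is arbitrary and $C$ does not depend on it. For $k\leq n/2$, we assume only the Wolff potential condition that is necessary for $\mu$ to be the Hessian measure of a continuous function. For $2\leq k<n$, these rates were known for positive densities of class $C^{2,\gamma}$ in $y$. That $C^{2,\beta}$ regularity of $u$ suffices for the quadratic rate is new for the Monge--Amp\`ere equation as well.
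\end{abstract}

\section{Introduction}

This paper concerns the rate of homogenization for the $k$-Hessian equation when the right-hand side is a rapidly oscillating measure. Fix $1\leq k\leq n$, a bounded domain $\Omega\subset\R^n$, and $\varphi\in C(\partial\Omega)$, and put $\T^n=\R^n/\Z^n$. We write $\sigma_j(X)$ for the $j$th elementary symmetric function of the eigenvalues of a symmetric $n\times n$ matrix $X$, and
\[
\Gamma_k:=\{X:\sigma_j(X)>0,\ 1\leq j\leq k\}.
\]
A continuous function $U$ is called $k$-admissible if it is locally a uniform limit of smooth functions with Hessians in $\overline\Gamma_k$. Trudinger and Wang \cite{TW1} associated with such a function a Hessian measure $\sigma_k[U]$, which is $\sigma_k(D^2U)\,dx$ when $U\in C^2$.

Consider a nonnegative $\Z^n$-periodic Borel measure $\mu$ with $\mu(\T^n)=1$ and a bounded Borel function $f:\R^n\times\T^n\to[0,\infty)$. Define
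\[
\mu_\eps(E):=\eps^n\mu(E/\eps),\qquad\overline f(x):=\int_{\T^n}f(x,y)\,d\mu(y).
\]
We compare a $k$-admissible solution $u^\eps\in C(\overline\Omega)$ of
\begin{equation}\label{eq:osc}
\sigma_k[u^\eps]=f(x,x/\eps)\,\mu_\eps\quad\text{in }\Omega,\qquad u^\eps=\varphi\quad\text{on }\partial\Omega,
\end{equation}
with a $k$-admissible solution $u$ of
\begin{equation}\label{eq:eff}
\sigma_k(D^2u)=\overline f(x)\quad\text{in }\Omega,\qquad u=\varphi\quad\text{on }\partial\Omega.
\end{equation}
Both are unique by comparison, and their existence is part of the hypotheses. When $k\leq n/2$, not every measure is the Hessian measure of a continuous function. The obstruction is expressed by the Wolff potential of a measure $\nu$,
\[
W_\nu(x,r):=\int_0^r\left(\frac{\nu(B_t(x))}{t^{n-2k}}\right)^{1/k}\frac{dt}{t},\qquad\cW_\nu(r):=\sup_{x\in\R^n}W_\nu(x,r),
\]
and the only condition we place on $\mu$ is
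\begin{equation}\label{eq:wolff}
\lim_{r\to0}\cW_\mu(r)=0.
\end{equation}

For uniformly elliptic equations in nondivergence form, periodic homogenization and its rates have been studied at length; we mention Avellaneda and Lin \cite{AL}, Evans \cite{Evans}, and Caffarelli and Souganidis \cite{CS}. Guo, Tran, and Yu \cite{GTY} showed that even for linear equations one cannot in general do better than $O(\eps)$.

For the Monge--Amp\`ere equation, $k=n$, an algebraic rate goes back to Caffarelli and Li \cite{CL}. Cui, Gu, Le, Wang, and Zhou \cite{CGLWZ} reached $O(\eps)$, also in a H\"older norm, for measurable densities $f(x/\eps)$ between two positive constants, on smooth uniformly convex domains with $C^3$ boundary data. Jin, Li, Tran, and Tu \cite{JLTT-MA} proved the rate $O(\eps^{m+\alpha})$ for every periodic measure $\mu$, assuming that $f$ is uniformly positive and $C^{m,\alpha}$ in $x$ and that $u\in C^{m+2,\alpha}(\overline\Omega)$. Their argument uses convexity and estimates for the linearized Monge--Amp\`ere equation. For general $k$, the same authors \cite{JLTT-k} obtained these rates under the further restrictions that $\mu=dy$ and $f\in C_x^{m,\alpha}(\overline\Omega;C_y^{2,\gamma}(\T^n))$. Positivity and smoothness in $y$ make the cell problem uniformly elliptic there, so that the correctors can be differentiated in their parameters.

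\medskip

The theorem below dispenses with the positivity of $f$, its regularity in $y$, and the absolute continuity of $\mu$. It also shows that the rate is not tied to the regularity of $u$.

\begin{Theorem}\label{thm:main}
Let $1\leq k\leq n$, $m\in\{0,1\}$, $\alpha\in(0,1]$, $\beta\in(0,1)$, and $\lambda,\Lambda>0$. Let $\Omega$ be a bounded domain that is convex or of class $C^2$. Suppose that $\mu$ satisfies \eqref{eq:wolff}, that $f\geq0$, and that
\[
\sup_{y\in\T^n}\|f(\cdot,y)\|_{C^{m,\alpha}(\R^n)}\leq\Lambda,\qquad\overline f\geq\lambda\quad\text{on }\overline\Omega.
\]
If $u^\eps\in C(\overline\Omega)$ and $u\in C^{2,\beta}(\overline\Omega)$ are $k$-admissible and solve \eqref{eq:osc} and \eqref{eq:eff}, then
\begin{equation}\label{eq:rate}
\|u^\eps-u\|_{L^\infty(\Omega)}\leq C\eps^{m+\alpha},\qquad\forall\,0<\eps\leq1.
\end{equation}
Here $C$ is determined by $n,k,\alpha,\beta,\lambda,\Lambda,\Omega$ and upper bounds for $\|u\|_{C^{2,\beta}(\overline\Omega)}$ and $\cW_\mu(1)$.
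\end{Theorem}

\begin{Remark}
If $k>n/2$, then $\cW_\mu(r)\leq C_{n,k}\,r^{2-n/k}$ for $r\leq1$. So every $\mu$ is allowed, atoms included, and $C$ is independent of $\mu$. If $k\leq n/2$, then \eqref{eq:wolff} holds whenever $\mu(B_t(y))\leq Ct^{d}$ for all $y$ and $t\leq1$, with $d>n-2k$. This covers nonnegative densities in $L^p$, $p>n/(2k)$, and many singular measures.

Condition \eqref{eq:wolff} cannot be weakened. Suppose that $f\geq\lambda$ and that \eqref{eq:osc} has a continuous solution for one $\eps$ such that $\Omega$ contains a translate of $[0,\eps]^n$. The lower bound in \eqref{eq:labutin} below gives $W_\mu(y,r/8)\leq C\eps^{-2}\osc_{B_{3\eps r}(\eps y)}u^\eps$ for small $r$ and all $y$ in a period cell, and \eqref{eq:wolff} follows.
\end{Remark}

\begin{Remark}
Theorem~\ref{thm:main} contains the rates of \cite[Theorem~1.1]{JLTT-k} and \cite[Theorem~1.1]{JLTT-MA}. A weight $f\geq\lambda$ given only on $\overline\Omega\times\T^n$ can be extended in $x$ by Whitney's linear operator, and then composed with a smooth nonnegative function that is the identity on $[\lambda,\infty)$. The viscosity solutions of \cite{JLTT-k} solve \eqref{eq:osc} in the present sense; see Section~\ref{subsec:measures}.
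\end{Remark}

\begin{Remark}
The estimate is sharp for all $n$ and $k$. First, if $f(x_0,\cdot)\mu\neq\overline f(x_0)\,dy$ for some $x_0\in\Omega$, then
\[
\liminf_{\eps\to0}\eps^{-2}\|u^\eps-u\|_{L^\infty(\Omega)}>0.
\]
Otherwise, take $x_\eps\in\eps\Z^n$ with $x_\eps\to x_0$. Along a sequence, the functions $\eps^{-2}[u^\eps(x_\eps+\eps y)-u(x_\eps)-\eps Du(x_\eps)\cdot y]$ converge locally uniformly to $\frac12y\cdot D^2u(x_0)y$, while their Hessian measures converge to $f(x_0,\cdot)\mu$. This contradicts the weak continuity of Hessian measures.

Second, take $\Omega=B_1$, $\mu=dy$, $u=\frac12\binom nk^{-1/k}|x|^2$, and
\[
f(x,y)=1+\tfrac12\eps^{m+\alpha}\cos(2\pi x_1/\eps)\cos(2\pi y_1).
\]
These data satisfy the hypotheses uniformly in $\eps$, and $u^\eps$ is smooth by \cite{CNS}. Maclaurin's inequality gives $\Delta(u^\eps-u)\geq c\,\eps^{m+\alpha}\cos^2(2\pi x_1/\eps)$. Integrating against a fixed nonnegative test function, we find $\|u^\eps-u\|_{L^\infty}\geq c\,\eps^{m+\alpha}$ for small $\eps$.
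\end{Remark}

\begin{Remark}
Let $k=n$, let $\Omega$ be uniformly convex, and let $\partial\Omega$ and $\varphi$ be $C^3$. Then $u\in C^{2,\beta}(\overline\Omega)$ for some $\beta>0$ by \cite{TW08}, and \eqref{eq:rate} holds with no hypothesis on $u$. In particular, the uniform error in the setting of \cite[Theorem~1.7]{CGLWZ} is $O(\eps^2)$. This does not follow from \cite{JLTT-MA}, since for $C^3$ boundary data $u$ need not lie in any $C^{3,\alpha}(\overline\Omega)$. For general $k$ and $m=\alpha=1$, the hypothesis on $u$ is automatic when $\Omega$ is uniformly $(k-1)$-convex and $\partial\Omega$ and $\varphi$ are smooth; see \cite{CNS} and \cite[Section~3]{Wang}.
\end{Remark}

Our proof uses no expansion in correctors. As in \cite{JLTT-MA}, we localize to a large torus and return to $\Omega$ by a local comparison argument. On the torus, we write the nonlinear part of the equation as the double divergence of a nonnegative matrix field. Hu and Tu \cite{HT} used the complex form of this identity, together with mixed energy estimates and singular integrals, to get an averaged logarithmic bound in the proof of a Liouville theorem. The main point here is to avoid the logarithm. We show that at each scale the matrix field can be replaced by a periodic one, with errors that are summable over the scales. The energy estimate behind this is a weighted version of the integration by parts in B\l ocki's uniqueness proof for the complex Monge--Amp\`ere equation \cite{Blocki}. The only estimate it needs for the corrector is an $L^\infty$ bound, which comes from Labutin's potential estimate \cite{Labutin}.

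Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:torus} contains the estimate on large tori, and Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We set $s:=m+\alpha\in(0,2]$ and $Q:=[0,1)^n$. Decreasing $\beta$, we assume from now on that $\beta<\alpha$. The letters $c,C$ stand for positive constants that need not be the same at each occurrence. Densities are identified with measures, $X:Y=\tr(XY)$, and integrals without a domain are over $\R^n$. We fix an even nonnegative mollifier $\eta$ supported in $B_1$ and put $\eta_\iota=\iota^{-n}\eta(\cdot/\iota)$.

\subsection{Mixed Hessians}

Let $\sigma(X_1,\ldots,X_k)$ be the symmetric multilinear form with $\sigma(X,\ldots,X)=\sigma_k(X)$. In a list of arguments, $X^j$ means $X$ repeated $j$ times. For a $(k-1)$-tuple $\mathbf X$, define the symmetric matrix $T(\mathbf X)$ by
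\[
T(\mathbf X):Y=\sigma(Y,\mathbf X).
\]
Thus $kT(X^{k-1})=D\sigma_k(X)$, which is positive definite on the convex cone $\Gamma_k$. By G\aa rding's inequality \cite{Garding}, $\sigma\geq0$ when all its arguments lie in $\overline\Gamma_k$. Since $\xi\otimes\xi\in\overline\Gamma_k$, it follows that $T\geq0$ for such arguments.

Write $X\preceq Y$ if $Y-X\in\overline\Gamma_k$. If $\pm X_i\preceq Y_i$ for every $i$, then
\begin{equation}\label{eq:garding}
\begin{gathered}
|\sigma(X_1,\ldots,X_k)|\leq\sigma(Y_1,\ldots,Y_k),\\
|T(\mathbf X)\xi\cdot\xi'|\leq\bigl(T(\mathbf Y)\xi\cdot\xi\bigr)^{1/2}\bigl(T(\mathbf Y)\xi'\cdot\xi'\bigr)^{1/2}.
\end{gathered}
\end{equation}
For the first inequality, expand both sides in the matrices $(Y_i\pm X_i)/2$. That inequality gives $\pm T(\mathbf X)\leq T(\mathbf Y)$, which implies the second.

If the entries of $\mathbf X$ are Hessians of smooth functions, then $T(\mathbf X)$ is divergence-free, by polarization of the corresponding property of $D\sigma_k$ \cite{Reilly}. Hence, for smooth functions $a,b,h,\omega$,
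\begin{gather}
\int a\,\sigma(D^2b,\mathbf X)=-\int T(\mathbf X)Da\cdot Db=\int b\,\sigma(D^2a,\mathbf X),\label{eq:ibp}\\
\int\omega\,T(\mathbf X)Dh\cdot Dh=\frac12\int h^2\sigma(D^2\omega,\mathbf X)-\int\omega h\,\sigma(D^2h,\mathbf X).\label{eq:energy-id}
\end{gather}
Whenever we use these identities, all factors are bounded together with their derivatives, and one factor decays exponentially together with its derivatives.

\subsection{Hessian measures}\label{subsec:measures}

We use three known facts about continuous $k$-admissible functions.
\begin{itemize}
\item \emph{Weak continuity} \cite[Theorem~1.1]{TW1}. If $U_j\to U$ locally uniformly, then $\sigma_k[U_j]\to\sigma_k[U]$ weakly.
\item \emph{Comparison} \cite[Theorem~3.1]{TW1}. If $D$ is bounded and open, $U,V\in C(\overline D)$, and $\sigma_k[U]\geq\sigma_k[V]$ in $D$, then $\max_{\overline D}(U-V)=\max_{\partial D}(U-V)$.
\item \emph{The potential estimate} \cite[Theorem~2.1]{Labutin}. If $k\leq n/2$, $U\leq0$ in $B_{3r}(x)$, and $\nu=\sigma_k[U]$, then, with constants depending only on $n$ and $k$,
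\begin{equation}\label{eq:labutin}
c\,W_\nu(x,r/8)\leq-U(x)\leq C\Bigl(W_\nu(x,2r)-\sup_{B_r(x)}U\Bigr).
\end{equation}
\end{itemize}

A continuous admissible viscosity solution of $\sigma_k(D^2U)=g$, with $g$ continuous and positive, satisfies $\sigma_k[U]=g\,dx$. To see this, approximate $g$ and the boundary values of $U$ on a ball uniformly by smooth data, and let $U_j$ be the smooth admissible solutions given by \cite{CNS}. Using $(1\pm t)U_j$ as test functions, with $t>0$ small, shows that $U_j\to U$ uniformly. Weak continuity then applies.

We need two elementary properties of the Wolff potential. If $\cW_\nu(1)\leq M$, then balls of radius $1/2$ have mass at most $CM^k$. Hence $\nu(B_t(x))\leq CM^kt^n$ for $t\geq1$, and
\begin{equation}\label{eq:wolff-large}
\cW_\nu(r)\leq CM(1+r^2)\qquad\forall\,r>0.
\end{equation}
Next, $(\nu*\eta_\iota)(B_t(x))$ is at most $\nu(B_{2t}(x))$ for $t\geq\iota$, and at most $C(t/\iota)^n\nu(B_{2\iota}(x))$ for $t\leq\iota$. Integration in $t$ gives
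\begin{equation}\label{eq:wolff-moll}
\cW_{\nu*\eta_\iota}(r)\leq C\,\cW_\nu(4r)\qquad\forall\,r\geq\iota.
\end{equation}

\begin{Lemma}\label{lem:compact}
There is $\theta=\theta(n,k)\in(0,1)$ with the following property. If $U$ is $k$-admissible on $\R^n$, $x\in\R^n$, and $S(r):=\sup_{B_r(x)}U-U(x)$, then
\begin{equation}\label{eq:decay}
S(r)\leq\theta S(3r)+W_{\sigma_k[U]}(x,2r).
\end{equation}
Consequently, a locally uniformly bounded sequence of $k$-admissible functions $U_j$ on $\R^n$ has a locally uniformly convergent subsequence, provided that
\[
\lim_{r\to0}\limsup_{j\to\infty}\cW_{\sigma_k[U_j]}(r)=0.
\]
\end{Lemma}

\begin{proof}
For $k\leq n/2$, apply \eqref{eq:labutin} to $U-\sup_{B_{3r}(x)}U$. This gives $S(3r)\leq C(W_{\sigma_k[U]}(x,2r)+S(3r)-S(r))$, which is \eqref{eq:decay} with $\theta=1-1/C$. For $k>n/2$, we use the barrier of \cite{TW2}. The function
\[
z\mapsto U(x)+S(3r)\bigl(|z-x|/3r\bigr)^{2-n/k}
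\]
is $k$-admissible with zero $k$-Hessian in $B_{3r}(x)\setminus\{x\}$, and it lies above $U$ on the boundary of this set. Comparison gives $S(r)\leq3^{n/k-2}S(3r)$.

Iterating \eqref{eq:decay} yields $S(3^{-l}r)\leq\theta^lS(r)+(1-\theta)^{-1}\cW_{\sigma_k[U]}(r)$ at every point $x$. The sequence $U_j$ is therefore equicontinuous on compact sets.
\end{proof}

\subsection{Periodic solutions}

Let $N\in\mathbb N$, and call a function $N$-periodic if it is $N\Z^n$-periodic. For a constant symmetric matrix $A$ and an $N$-periodic $\zeta\in C^2$, the mean of $\sigma_k(A+D^2\zeta)$ equals $\sigma_k(A)$. This follows from \eqref{eq:ibp} on the torus and approximation. The converse below is \cite[Theorem~3.1]{JLTT-k} after rescaling the period; its proof builds on the estimates of Li \cite{Li}. We use only existence, and none of the bounds in that theorem.

\begin{Theorem}[\cite{JLTT-k}]\label{thm:cell}
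Let $A\in\Gamma_k$, and let $\nu$ be a smooth positive $N$-periodic function with mean $\sigma_k(A)$. There is a smooth $N$-periodic $v$ with zero mean such that $A+D^2v\in\Gamma_k$ and $\sigma_k(A+D^2v)=\nu$.
\end{Theorem}

\begin{Lemma}\label{lem:rough}
Let $P\in C^2(\R^n)$ with $|D^2P|\leq M$, and let $w$ be $N$-periodic. If $P+w$ is $k$-admissible and $\cW_{\sigma_k[P+w]}(1)\leq M$, then $\osc w\leq C_{n,k}MN^2$.
\end{Lemma}

\begin{proof}
Let $x$ be a minimum point of $w$, and subtract from $P$ its tangent plane at $x$. For $U=P+w$ and $r=\sqrt nN$, both $S(r)$ and $S(3r)$ differ from $\osc w$ by at most $CMN^2$. Now use \eqref{eq:decay} and \eqref{eq:wolff-large}.
\end{proof}

\subsection{A comparison principle}

It is enough to find exact solutions close to $u$ on balls of a fixed radius. The following statement is a simple variant of \cite[Proposition~2.2]{JLTT-MA}.

\begin{Proposition}\label{prop:local}
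Let $u^\eps$ and $u$ solve \eqref{eq:osc} and \eqref{eq:eff}, and let $\rho,\kappa>0$. Suppose that for each $x_0\in\overline\Omega$, with $D=\Omega\cap B_\rho(x_0)$, there is a $k$-admissible $V\in C(\overline D)$ such that
\[
\sigma_k[V]=\sigma_k[u^\eps],\qquad|V-u|\leq\kappa\qquad\text{in }D.
\]
Then $\|u^\eps-u\|_{L^\infty(\Omega)}\leq\bigl(2+3\rho^{-2}(\diam\Omega)^2\bigr)\kappa$.
\end{Proposition}

\begin{proof}
Fix $x_*\in\Omega$ and a sign, and set $b=3\kappa/\rho^2$. Let $x_0$ maximize
\[
\Psi:=\pm(u^\eps-u)+b|x-x_*|^2
\]
over $\overline\Omega$, and take the corresponding $V$. The function $|x-x_*|^2-|x-x_0|^2$ is affine. By comparison, $\pm(u^\eps-V)+b(|x-x_*|^2-|x-x_0|^2)$ attains its maximum over $\overline D$ at some $x_1\in\partial D$. Hence
\[
\Psi(x_0)\leq\Psi(x_1)-b|x_1-x_0|^2+2\kappa.
\]
As $\Psi(x_1)\leq\Psi(x_0)$, this forces $|x_1-x_0|<\rho$, so $x_1\in\partial\Omega$. Therefore $\Psi(x_0)\leq b(\diam\Omega)^2+2\kappa$.
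\end{proof}

\section{Energy estimates on large tori}\label{sec:torus}

We work here in the variable $y=x/\eps$, on a torus whose side $N$ is of order $1/\eps$. The desired bound for the rescaled error $w$ is $CN^{2-s}$. The data are smooth in this section, but the constants do not depend on their smoothness in $y$ or on a positive lower bound for the density.

To explain the argument, take $k=2$ and a constant background $A$. The equation $\sigma_2(A+D^2w)=\nu$ can be written as
\[
D\sigma_2(A):D^2w=\nu-\sigma_2(A)+\tfrac12\sum_{i,j}\partial_{ij}\bigl(|Dw|^2\delta_{ij}-w_iw_j\bigr).
\]
If $|Dw|^2$ is only known to have bounded averages, then each dyadic scale contributes $O(1)$ to $w$, and the total is $\log N$. If $Dw$ is replaced by the gradient of a $1$-periodic corrector, the contribution of the scale $r$ decays with $r$. We shall bound the total cost of this replacement by a small multiple of $K=\|w\|_{L^\infty}$ plus a sublinear term. This works at scales much larger than $\sqrt K$. The remaining scales are handled by the strong maximum principle.

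\begin{Theorem}\label{thm:torus}
Let $\cK\subset\Gamma_k$ be compact and $M\geq1$. There are $\delta\in(0,1]$, $N_0$, and $C$, depending only on $n,k,m,\alpha,\beta,\cK,M$, such that the following holds for all integers $N\geq N_0$. Let $P\in C^\infty(\R^n)$ have an $N$-periodic Hessian $A=D^2P$ with values in $\cK$. Let $g\in C^\infty(\T^n\times\T^n)$ and $\vartheta\in C^\infty(\T^n)$ be positive, and put $\overline g(x)=\int_Qg(x,y)\,dy$. Assume that, for all $x,x',y,y'\in\R^n$,
\begin{gather}
|A(y)-A(y')|\leq\delta\Bigl(\frac{|y-y'|}N\Bigr)^\beta,\qquad|g(x,y)-g(x',y)|\leq\delta|x-x'|^\beta\vartheta(y),\label{eq:H1}\\
g(x,y)+\|g(\cdot,y)-\overline g\|_{C^{m,\alpha}}\leq M\vartheta(y),\qquad\cW_\vartheta(1)\leq M,\label{eq:H2}\\
|\overline g(y/N)-\sigma_k(A(y))|\leq MN^{-s}.\label{eq:H3}
\end{gather}
If $w$ is smooth and $N$-periodic with zero mean, and
\[
A+D^2w\in\Gamma_k,\qquad\sigma_k(A+D^2w)=g(y/N,y),
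\]
then $\|w\|_{L^\infty}\leq CN^{2-s}$.
\end{Theorem}

For $r\geq1$, we average with the weight
\[
\omega_r(y):=r^{-n}\exp\bigl(-\sqrt{1+|y/r|^2}\bigr).
\]
It satisfies
\begin{equation}\label{eq:weight}
|D^j\omega_r|\leq C_jr^{-j}\omega_r,\qquad(1+|y|/r)^2\omega_r\leq C\omega_{2r},\qquad c\leq\sum_{z\in\Z^n}\omega_r(y+z)\leq C.
\end{equation}
A $1$-periodic function differs from its mean by at most a constant times the supremum of its derivatives of order $j$. For a smooth $F$ that decays exponentially with its derivatives up to order $j$, this gives
\begin{equation}\label{eq:lattice}
\Bigl|\sum_{z\in\Z^n}F(y+z)-\int F\Bigr|\leq C_j\sup_{y'}\sum_{z\in\Z^n}|D^jF(y'+z)|,\qquad j\geq0.
\end{equation}
The exponent $s$ enters through the following linear estimate.

\begin{Lemma}\label{lem:average}
Let $g\in C^\infty(\T^n\times\T^n)$ satisfy $\int_Q\|g(\cdot,y)-\overline g\|_{C^{m,\alpha}}\,dy\leq1$. Let $N\in\mathbb N$ and $r\geq1$, and let $\phi$ be smooth with $|D^j\phi|\leq r^{-j}\omega_r$ for $0\leq j\leq3$. Then
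\[
\Bigl|\int\phi(y)\bigl(g(y/N,y)-\overline g(y/N)\bigr)\,dy\Bigr|\leq C(r^{-3}+N^{-s}).
\]
In particular, the mean of $g(y/N,y)-\overline g(y/N)$ is at most $CN^{-s}$ in absolute value.
\end{Lemma}

\begin{proof}
For $y\in Q$, put $a_y(\xi)=g(\xi/N,y)-\overline g(\xi/N)$, $b_y=a_y*\eta$, and $\Lambda_y=\|g(\cdot,y)-\overline g\|_{C^{m,\alpha}}$. Since $\int_Qa_y(\xi)\,dy=0$ for every $\xi$, the integral in question equals
\[
\int_Q\Bigl[\sum_{z\in\Z^n}(\phi a_y)(y+z)-\int\phi a_y\,d\xi\Bigr]dy.
\]
Because $\eta$ is even, we have
\[
|a_y-b_y|+|D^2b_y|+|D^3b_y|\leq C\Lambda_yN^{-s},\quad|Db_y|\leq C\Lambda_y(N^{-1}+N^{-s}),\quad|b_y|\leq\Lambda_y.
\]
Apply \eqref{eq:lattice} to $\phi(a_y-b_y)$ with $j=0$ and to $\phi b_y$ with $j=3$. The bracket is then bounded by $C\Lambda_y(r^{-3}+r^{-2}N^{-1}+N^{-s})$, and $r^{-2}N^{-1}\leq r^{-3}+N^{-3}$. For the last assertion, take $\phi=c\,\omega_r$ and let $r\to\infty$.
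\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
The number $\delta\in(0,1]$ is chosen in the last step, and the constants before that point do not depend on it. Since $\beta<s$, we can take $N_0$, depending on $\delta$, so large that
\begin{equation}\label{eq:N0}
N^{-s}\leq\delta N^{-\beta},\qquad MN^{-s}\leq\tfrac12\min_{\cK}\sigma_k\qquad\forall\,N\geq N_0.
\end{equation}

\smallskip
\noindent\textbf{Step 1. The frozen corrector and mass bounds.}
Let $K=\|w\|_{L^\infty}$. We may assume $K\geq1$, and Lemma~\ref{lem:rough} gives $K\leq CN^2$. The hypotheses are invariant under a translation by $y_0$, if $g$ is replaced by $g(x+y_0/N,y+y_0)$. So we may also assume $|w(0)|=K$. Set
\[
A_0:=A(0),\qquad\nu(y):=g(y/N,y),\qquad\nu_0(y):=\frac{\sigma_k(A_0)}{\overline g(0)}\,g(0,y).
\]
The ratio in $\nu_0$ is $1+O(N^{-s})$ by \eqref{eq:H3} and \eqref{eq:N0}. Let $v$ be the $1$-periodic solution of $\sigma_k(A_0+D^2v)=\nu_0$ from Theorem~\ref{thm:cell}. By Lemma~\ref{lem:rough} with period $1$, we have $|v|\leq C$. Define
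\[
H:=A+D^2w,\quad G:=A_0+D^2v,\quad R:=A-A_0,\quad S:=H+G+A_0,\quad h:=w-v.
\]
All these matrix fields are Hessians, $|h|\leq CK$, and $D^2h=H-G-R$. Since $A_0\in\cK$, every symmetric matrix $X$ satisfies $\pm X\preceq C|X|A_0$. Consequently,
\[
\pm X\preceq CS\qquad\text{for }X\in\{H,\ G,\ A_0,\ A,\ I,\ D^2v,\ D^2h\}.
\]
We use these relations together with \eqref{eq:garding} without further comment. Put
\[
\|a\|_r^2:=\int\omega_r\,T(S^{k-1})Da\cdot Da.
\]
We claim that
\begin{equation}\label{eq:mass}
\int\omega_r\,\sigma_k(S)\leq C,\qquad\|v\|_r\leq C\qquad\forall\,r\geq\sqrt K.
\end{equation}
The first bound is of Chern--Levine--Nirenberg type \cite{CLN}. Write $S=A+2A_0+D^2(w+v)$. For $0\leq j<k$ and $\mathbf X=(S^j,A_0^{k-1-j})$, identity \eqref{eq:ibp} gives
\[
\begin{aligned}
\int\omega_r\,\sigma(S,\mathbf X)&=\int\omega_r\,\sigma(A+2A_0,\mathbf X)+\int(w+v)\,\sigma(D^2\omega_r,\mathbf X)\\
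&\leq C\Bigl(1+\frac K{r^2}\Bigr)\int\omega_r\,\sigma(A_0,\mathbf X).
\end{aligned}
\]
Induction on $j$ proves the first bound. By \eqref{eq:energy-id} and $|v|\leq C$, we have $\|v\|_r^2\leq C\int\omega_r\sigma_k(S)$, which proves the second.

Let $p_t$ be the heat kernel on $\R^n$ of the constant-coefficient operator $\mathcal L=D\sigma_k(A_0):D^2$, and set
\[
\Phi(r):=\int p_{r^2}\,w.
\]
The ellipticity constants of $\mathcal L$ depend only on $\cK$, so $|D^jp_{r^2}|\leq C_jr^{-j}\omega_r$. Since $w$ has zero mean on each translate of $NQ$, the bound for $j=1$ gives $|\Phi(r)|\leq CKN/r$ for $r\geq N$. We fix $L_1\geq1$, depending only on $n,k,\cK$, such that
\begin{equation}\label{eq:top}
|\Phi(r)|\leq K/4\qquad\forall\,r\geq L_1N.
\end{equation}

\smallskip
\noindent\textbf{Step 2. The energy of $w-v$.}
In this step and the next, let $\sqrt K\leq r\leq L_1N$, and write
\[
\omega:=\omega_r,\qquad\tau:=\delta(r/N)^\beta,\qquad E:=\frac{K^2}{r^2}+K\tau,\qquad\gamma:=2^{-k}.
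\]
Note that $\tau\leq C$ and $\tau\leq E$. From \eqref{eq:H1}, \eqref{eq:weight}, \eqref{eq:N0}, and $\int_Q\vartheta\leq C$, we get
\begin{equation}\label{eq:freeze}
|R|\,\omega\leq C\tau\omega_{2r},\qquad|R|^2\omega\leq C\tau^2\omega_{2r},\qquad\int\omega\,|\nu-\nu_0|\leq C\tau.
\end{equation}
We shall prove
\begin{equation}\label{eq:energy}
\|h\|_r+\|h\|_r^2\leq C(E+E^\gamma).
\end{equation}
Let $Y=H+G$ and
\[
\cE_j:=\int\omega\,T(Y^{k-1-j},A_0^j)Dh\cdot Dh,\qquad0\leq j\leq k-1,
\]
so that $\|h\|_r^2=\sum_j\binom{k-1}j\cE_j$.

The equations control $\cE_0$. The matrix $\mathcal T=\sum_{i=0}^{k-1}T(H^i,G^{k-1-i})$ satisfies $T(Y^{k-1})\leq C\mathcal T$ and $\mathcal T:(H-G)=\nu-\nu_0$. By \eqref{eq:energy-id}, \eqref{eq:mass}, and \eqref{eq:freeze},
\[
c\,\cE_0\leq\frac12\int h^2\,\mathcal T:D^2\omega-\int\omega h\,(\nu-\nu_0-\mathcal T:R)\leq CE.
\]

Since $T(Y^{k-1})$ may degenerate, we now exchange the factors $Y$ for $A_0$ one at a time, following the idea of \cite{Blocki}. Let $0\leq j\leq k-2$ and $\mathbf X=(Y^{k-2-j},A_0^j)$. As $A_0=G-D^2v$ and $G\preceq Y$,
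\[
\cE_{j+1}\leq\cE_j-\int\omega\,T(D^2v,\mathbf X)Dh\cdot Dh.
\]
By \eqref{eq:energy-id} and then \eqref{eq:ibp}, the last integral equals
\[
\begin{aligned}
&\frac12\int h^2\sigma(D^2\omega,D^2v,\mathbf X)+\int T(D^2h,\mathbf X)Dv\cdot D(\omega h)\\
&\quad=\frac12\int h^2\sigma(D^2\omega,D^2v,\mathbf X)+\int h\,T(D^2h,\mathbf X)Dv\cdot D\omega\\
&\qquad+\int\omega\,T(H-G,\mathbf X)Dv\cdot Dh-\int\omega\,T(R,\mathbf X)Dv\cdot Dh.
\end{aligned}
\]
We bound the absolute values of these four terms by \eqref{eq:garding}, \eqref{eq:mass}, and the Cauchy--Schwarz inequality. The first is at most $CK^2/r^2$. The second is at most $CK\|v\|_r/r$, because $\tr T(S^{k-1})\leq C\sigma_k(S)$. The third is at most $\|v\|_r\,\cE_j^{1/2}$, because $\pm(H-G)\preceq Y$. The fourth is at most $C\tau\|v\|_{2r}\,\cE_{j+1}^{1/2}$, by $\pm R\preceq C|R|A_0$ and \eqref{eq:freeze}. Absorbing the fourth term by Young's inequality, we arrive at
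\[
\cE_{j+1}\leq C\bigl(\cE_j+\cE_j^{1/2}+E+E^{1/2}\bigr).
\]
By induction, $\cE_j\leq C(E+E^{2^{-j}})$. Thus $\|h\|_r^2\leq C(E+E^{2\gamma})$, and \eqref{eq:energy} follows.

\smallskip
\noindent\textbf{Step 3. Variation of the averages.}
We show that
\begin{equation}\label{eq:ode}
r|\Phi'(r)|\leq C\bigl(E+E^\gamma+r^{-1}+r^2N^{-s}\bigr).
\end{equation}
Let $\phi=p_{r^2}$, so that $r\Phi'(r)=2r^2\int w\,\mathcal L\phi$. The polynomial identity
\[
x^k-a^k=ka^{k-1}(x-a)+(x-a)^2\sum_{j=0}^{k-2}(k-1-j)x^ja^{k-2-j}
\]
carries over to the symmetric multilinear form $\sigma$, with $H$ and $A$ in place of $x$ and $a$. Multiplying by $\phi$ and using \eqref{eq:ibp}, we obtain
\begin{equation}\label{eq:weak}
k\int w\,\sigma(D^2\phi,A^{k-1})=\int\phi\,(\nu-\sigma_k(A))+\sum_{j=0}^{k-2}(k-1-j)J_j,
\end{equation}
where
\[
J_j:=\int T(D^2\phi,H^j,A^{k-2-j})Dw\cdot Dw.
\]
By \eqref{eq:freeze}, the left side of \eqref{eq:weak} differs from $\int w\,\mathcal L\phi$ by at most $CK\tau r^{-2}$. By Lemma~\ref{lem:average}, \eqref{eq:H2}, and \eqref{eq:H3}, the first term on the right is $O(r^{-3}+N^{-s})$. In view of \eqref{eq:energy}, it remains to prove
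\begin{equation}\label{eq:flux}
r^2|J_j|\leq C\bigl(\|h\|_r+\|h\|_r^2+\tau+r^{-1}\bigr).
\end{equation}

Observe that $\pm D^2\phi\preceq Cr^{-2}\omega S$. Replacing both factors $Dw$ by $Dv$ therefore changes $J_j$ by at most $Cr^{-2}\|h\|_r(\|h\|_r+2\|v\|_r)$.

If $k\geq3$, we next replace each $A$ by $A_0$ and each $H$ by $G$, one at a time. Since $A-A_0=R$ and $H-G=R+D^2h$, the errors are sums of terms
\[
\int T(D^2\phi,R,\mathbf X)Dv\cdot Dv\qquad\text{and}\qquad\int T(D^2\phi,D^2h,\mathbf X)Dv\cdot Dv,
\]
where $\mathbf X$ has $k-3$ entries from $\{H,G,A,A_0\}$. A term of the first kind is bounded by $Cr^{-2}\tau\|v\|_{2r}^2$. By two applications of \eqref{eq:ibp}, a term of the second kind equals
\[
-\int v\,\sigma(D^2\phi,D^2h,D^2v,\mathbf X)=\int T(D^2\phi,D^2v,\mathbf X)Dv\cdot Dh,
\]
and so it is bounded by $Cr^{-2}\|v\|_r\|h\|_r$.

After these replacements, $J_j$ has become $\int D^2\phi:\Sigma$, where
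\[
\Sigma:=T(Dv\otimes Dv,G^j,A_0^{k-2-j})
\]
is nonnegative and $1$-periodic. Moreover, $\int_Q|\Sigma|\leq C\int\omega\tr\Sigma\leq C\|v\|_r^2\leq C$. Since $\int D^2\phi=0$, inequality \eqref{eq:lattice}, applied to $F=D^2\phi$ with first derivatives, gives
\[
\Bigl|\int D^2\phi:\Sigma\Bigr|=\Bigl|\int_Q\sum_{z\in\Z^n}D^2\phi(y+z):\Sigma(y)\,dy\Bigr|\leq Cr^{-3}.
\]
This proves \eqref{eq:flux}, and with it \eqref{eq:ode}.

\smallskip
\noindent\textbf{Step 4. The scale $\sqrt K$.}
We claim that for each $L\geq1$ there is $K_0$, depending only on $L$ and $n,k,m,\alpha,\beta,\cK,M$, such that
\begin{equation}\label{eq:bottom}
|\Phi(L\sqrt K)|\geq K/2\qquad\text{if }K\geq K_0.
\end{equation}
Suppose that this fails along a sequence of data with $K\to\infty$; we omit the index. Since $K\leq CN^2$, also $N\to\infty$. Define
\[
w^*(x):=\frac{w(\sqrt Kx)}K,\qquad P^*(x):=\frac{P(\sqrt Kx)-P(0)-\sqrt K\,DP(0)\cdot x}K.
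\]
Then $|w^*|\leq1=|w^*(0)|$. By \eqref{eq:H1} and $\sqrt K\leq CN$, the functions $P^*$ are locally bounded in $C^{2,\beta}$. The Hessian measure of $P^*+w^*$ is $\nu^*(x)=\nu(\sqrt Kx)$, and \eqref{eq:wolff-large} gives
\[
\cW_{\nu^*}(t)=K^{-1}\cW_\nu(\sqrt Kt)\leq C(K^{-1}+t^2).
\]
By Lemma~\ref{lem:compact}, along a subsequence $P^*\to P_\infty$ in $C^2_{\rm loc}$ and $w^*\to w_\infty$ locally uniformly. Lemma~\ref{lem:average} with $r=\sqrt K$, together with \eqref{eq:H3}, shows that $\nu^*-\sigma_k(D^2P^*)\to0$ in distributions. Hence $P_\infty+w_\infty$ is $k$-admissible, and
\[
\sigma_k[P_\infty+w_\infty]=\sigma_k(D^2P_\infty),\qquad D^2P_\infty\in\cK\qquad\text{in }\R^n.
\]

Hopf's barrier shows that $w_\infty$ is constant. Let $\varsigma=w_\infty(0)\in\{-1,1\}$, and suppose that the closed set $Z=\{w_\infty=\varsigma\}$ is not all of $\R^n$. Then some closed ball $\overline B_\rho(x_1)$ meets $Z$ in exactly one point $x_2$, with $|x_2-x_1|=\rho$. Put $\mathcal O=B_{\rho/2}(x_2)$ and $\psi=e^{-b|x-x_1|^2}-e^{-b\rho^2}$, with $b$ so large that $D\sigma_k(D^2P_\infty):D^2\psi>0$ on $\overline{\mathcal O}$. For small $t>0$, the function $P_\infty-\varsigma t\psi$ is $k$-admissible in $\mathcal O$, and
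\[
\varsigma\bigl(\sigma_k[P_\infty+w_\infty]-\sigma_k[P_\infty-\varsigma t\psi]\bigr)\geq0\qquad\text{in }\mathcal O.
\]
By comparison, $\varsigma w_\infty+t\psi$ attains its maximum over $\overline{\mathcal O}$ on $\partial\mathcal O$. This function equals $1$ at $x_2$. But for small $t$ it is less than $1$ on $\partial\mathcal O$, because $\varsigma w_\infty<1$ on the compact set $\partial\mathcal O\cap\overline B_\rho(x_1)$ and $\psi<0$ on the rest of $\partial\mathcal O$. This contradiction gives $w_\infty\equiv\varsigma$.

The kernels $p_{L^2}$ have unit mass and are bounded by $C\omega_L$ along the sequence. Therefore $K^{-1}\Phi(L\sqrt K)=\int p_{L^2}\,w^*\to\varsigma$, contrary to the choice of the sequence. This proves \eqref{eq:bottom}.

\smallskip
\noindent\textbf{Step 5. Summation over the scales.}
Let $L\geq1$ and $K\geq K_0$. By \eqref{eq:top} and \eqref{eq:bottom}, we have $L\sqrt K<L_1N$, and \eqref{eq:ode} yields
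\[
\frac K4\leq\int_{L\sqrt K}^{L_1N}|\Phi'(r)|\,dr\leq C_1\Bigl(\frac K{L^2}+\delta K+K^\gamma+1+N^{2-s}\Bigr),
\]
where $C_1$ is independent of $L$ and $\delta$. Choose $L$ and $\delta$ so that $C_1(L^{-2}+\delta)\leq1/8$. Since $\gamma<1$ and $s\leq2$, we conclude that $K\leq CN^{2-s}$. The same bound is trivial if $K<K_0$.
\end{proof}

\section{Convergence rates for periodic measures}\label{sec:proof}

To use Theorem~\ref{thm:torus} near $\partial\Omega$, we have to continue $u$ across the boundary. An extension need not solve the effective equation there. We arrange that it is a subsolution, so that the defect can be added to the oscillating measure without destroying its sign.

Assume the hypotheses of Theorem~\ref{thm:main}. Constants in this section depend only on the quantities listed there. Since $\sigma_k$ vanishes on $\partial\Gamma_k$, the set $\{X\in\overline\Gamma_k:\sigma_k(X)\geq\lambda,\ |X|\leq\|D^2u\|_{L^\infty}\}$ is a compact subset of $\Gamma_k$, and it contains $D^2u(\overline\Omega)$. We fix a compact convex neighborhood $\cK\subset\Gamma_k$ of this set, and write $d=\operatorname{dist}(\cdot,\overline\Omega)$.

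\begin{Lemma}\label{lem:extension}
There are a constant $d_1\in(0,1]$ and an extension of $u$ to $\{d<d_1\}$ such that $\sigma_k(D^2u)\geq\overline f$ in this set and $\|u\|_{C^{2,\beta}(B_{d_1}(x_0))}\leq C$ for all $x_0\in\overline\Omega$.
\end{Lemma}

\begin{proof}
Let $u_0\in C^{2,\beta}(\R^n)$ be a Whitney extension of $u$. The function $\sigma_k(D^2u_0)-\overline f$ is $C^{0,\beta}$ and vanishes on $\overline\Omega$, so it is at least $-Cd^\beta$.

Since $\Omega$ is convex or $C^2$, there is $d_0\in(0,1]$ such that on $\{0<d<d_0\}$ the function $d$ is locally $C^{1,1}$, with $|Dd|=1$ and $-CI\leq D^2d\leq Cd^{-1}I$. Choose a smooth convex $\Theta:\R\to\R$ with $\Theta=0$ on $(-\infty,2]$, $\Theta''=1$ on $[3,9]$, and $\Theta''=0$ on $[10,\infty)$. For dyadic numbers $\ell=2^{-i}\leq d_0/2$, define on $\{d<d_0/2\}$
\[
\psi_\ell:=\Theta(d/\ell)*\eta_\ell,\qquad\psi:=\sum_\ell\ell^{2+\beta}\psi_\ell.
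\]
Then $\psi_\ell=0$ on $\{d\leq\ell\}$, and $|\psi_\ell|+|D\psi_\ell|\leq C/\ell$. From
\[
D^2[\Theta(d/\ell)]=\ell^{-2}\Theta''(d/\ell)\,Dd\otimes Dd+\ell^{-1}\Theta'(d/\ell)\,D^2d
\]
we get $|D^2\psi_\ell|\leq C\ell^{-2}$ and $|D^3\psi_\ell|\leq C\ell^{-3}$. We also see that $D^2\psi_\ell+C\ell^{-1}I$ is nonnegative, with trace at least $\ell^{-2}$ where $4\ell\leq d\leq8\ell$.

Since $\sum_\ell\ell^\beta\min\{1,t/\ell\}\leq Ct^\beta$, the function $\psi$ is bounded in $C^{2,\beta}$ on each ball $B_{d_0/2}(x_0)$, $x_0\in\overline\Omega$. It vanishes on $\overline\Omega$. At a point with $d>0$, only the terms with $\ell<d$ contribute, and one of them has $d/8\leq\ell\leq d/4$. Hence $|D^2\psi|\leq Cd^\beta$, and $D^2\psi+Cd^{1+\beta}I$ is nonnegative with trace at least $cd^\beta$.

Extend $u$ as $u_0+b\psi$, where $b>0$. If $d_1$ is small, depending on $b$, the segment from $D^2u_0$ to $D^2u$ stays in $\cK$ on $\{d<d_1\}$. As $cI\leq D\sigma_k\leq CI$ on $\cK$, we obtain
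\[
\sigma_k(D^2u)-\overline f\geq-Cd^\beta+b\,(cd^\beta-Cd^{1+\beta}).
\]
The right side is nonnegative if we first take $b$ large and then $d_1$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For small $\eps$ we construct the local solutions required by Proposition~\ref{prop:local}. The remaining values of $\eps$ are treated at the end.

\smallskip
\noindent\textbf{Step 1. Localization to a torus.}
Extend $u$ by Lemma~\ref{lem:extension} and fix $x_0\in\overline\Omega$. The radius $\rho\leq d_1/4$ will be chosen in Step~2, and until then the constants do not depend on it. For $\eps\leq\rho$, take $N\in\mathbb N$ with $8\rho\leq N\eps\leq9\rho$. Let $\chi$ and $\zeta$ be smooth cutoff functions with values in $[0,1]$, whose derivatives of order $j$ are bounded by $C_j\rho^{-j}$. We require that $\chi=1$ on $B_{2\rho}(x_0)$ with support in $B_{3\rho}(x_0)$, and $\zeta=1$ on $B_\rho(x_0)$ with support in $B_{2\rho}(x_0)$.

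Let $q$ be the second-order Taylor polynomial of $u$ at $x_0$. On the cube $x_0+[-N\eps/2,N\eps/2)^n$, set
\[
\widetilde u:=q+\chi(u-q),\qquad\widetilde f(x,y):=\zeta(x)f(x,y)+(1-\zeta(x))(1-b\rho^\beta)f(x_0,y),
\]
where $b$ is a constant fixed below. Continue $\widetilde u-q$ and $\widetilde f$ to be $N\eps\Z^n$-periodic in $x$. Then $|D^2\widetilde u-D^2q|\leq C\rho^\beta$ and $[D^2\widetilde u]_{C^{0,\beta}}\leq C$. On the cube, the defect $\widetilde e:=\sigma_k(D^2\widetilde u)-\int_{\T^n}\widetilde f(\cdot,y)\,d\mu(y)$ is given by
\[
\widetilde e=\zeta\bigl(\sigma_k(D^2u)-\overline f\bigr)+(1-\zeta)\bigl(\sigma_k(D^2\widetilde u)-(1-b\rho^\beta)\overline f(x_0)\bigr).
\]
Since $\sigma_k(D^2q)=\overline f(x_0)\geq\lambda$, we can fix $b$, independently of $\rho$, so that $\widetilde e\geq0$. For small $\rho$, we also have $\widetilde f\geq0$ and $D^2\widetilde u\in\cK$. Note that
\begin{equation}\label{eq:agree}
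\widetilde u=u,\qquad\widetilde f=f,\qquad\widetilde e=0\qquad\text{for }x\in\Omega\cap B_\rho(x_0).
\end{equation}

In the variable $\xi=x/(N\eps)$, define the $1$-periodic functions
\[
\psi(\xi):=(N\eps)^{-2}(\widetilde u-q)(x),\qquad F(\xi,y):=\widetilde f(x,y),\qquad e(\xi):=\widetilde e(x),
\]
and let $\mathcal A(\xi):=D^2q+D^2\psi(\xi)=D^2\widetilde u(x)$. On the support of $\zeta$, we have $|f(x,y)-(1-b\rho^\beta)f(x_0,y)|\leq C\rho^\beta$. It follows that, uniformly in $y$,
\begin{equation}\label{eq:small}
[\mathcal A]_{C^{0,\beta}}+[F(\cdot,y)]_{C^{0,\beta}}+[e]_{C^{0,\beta}}\leq C\rho^\beta,\qquad\|F(\cdot,y)\|_{C^{m,\alpha}}+\|e\|_{L^\infty}\leq C.
\end{equation}

\smallskip
\noindent\textbf{Step 2. Smoothing the measure.}
Let $0<\iota\leq N^{-s/\beta}$. A subscript $\iota$ on $\psi$, $\mathcal A$, $F$, or $e$ denotes convolution with $\eta_\iota$ in $\xi$. Put
\[
\vartheta^\iota:=1+\mu*\eta_\iota,\qquad g^\iota(\xi,y):=\int F_\iota(\xi,y')\,\eta_\iota(y-y')\,d\mu(y')+e_\iota(\xi)+\iota,
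\]
and $P^\iota(y):=\eps^{-2}q(\eps y)+N^2\psi_\iota(y/N)$. The functions $\vartheta^\iota$ and $g^\iota$ are smooth and positive, and $D^2P^\iota(y)=\mathcal A_\iota(y/N)\in\cK$. By \eqref{eq:wolff-moll},
\begin{equation}\label{eq:theta}
\cW_{\vartheta^\iota}(r)\leq C\bigl(r^2+\cW_\mu(4r)\bigr)\qquad\forall\,r\geq\iota.
\end{equation}
The term $e_\iota$, for which we have only a $C^{0,\beta}$ bound, cancels in $g^\iota-\overline{g^\iota}$. Hence \eqref{eq:small} gives
\[
g^\iota(\xi,y)+\|g^\iota(\cdot,y)-\overline{g^\iota}\|_{C^{m,\alpha}}\leq C\vartheta^\iota(y),\qquad[g^\iota(\cdot,y)]_{C^{0,\beta}}\leq C\rho^\beta\vartheta^\iota(y).
\]
Furthermore,
\[
\overline{g^\iota}=\sigma_k(\mathcal A)*\eta_\iota+\iota=\sigma_k(\mathcal A_\iota)+O(N^{-s}).
\]
The mean of $\sigma_k(\mathcal A_\iota)$ is $\sigma_k(D^2q)\geq\lambda$. By Lemma~\ref{lem:average}, for large $N$ there is thus a number $c_\iota=1+O(N^{-s})$ such that $c_\iota g^\iota(y/N,y)$ has mean exactly $\sigma_k(D^2q)$. Apply Theorem~\ref{thm:cell} with background $D^2q$, and subtract $N^2\psi_\iota(y/N)$ and a constant from the solution. We obtain a smooth $N$-periodic $w^\iota$ with zero mean such that
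\[
D^2(P^\iota+w^\iota)\in\Gamma_k,\qquad\sigma_k\bigl(D^2(P^\iota+w^\iota)\bigr)=c_\iota g^\iota(y/N,y).
\]

The data $(P^\iota,c_\iota g^\iota,\vartheta^\iota)$ satisfy \eqref{eq:H2} and \eqref{eq:H3} with a constant $M$ independent of $\rho$, $x_0$, $\eps$, and $\iota$. They satisfy \eqref{eq:H1} with $C\rho^\beta$ in place of $\delta$. We now fix $\rho$ so small that $C\rho^\beta$ is at most the number $\delta$ of Theorem~\ref{thm:torus}. Then there is $\eps_0>0$, independent of $x_0$, such that
\[
\|w^\iota\|_{L^\infty}\leq CN^{2-s}\qquad\text{whenever }\eps\leq\eps_0.
\]

\smallskip
\noindent\textbf{Step 3. Passage to the limit.}
Fix $\eps\leq\eps_0$. By \eqref{eq:wolff}, \eqref{eq:theta}, and Lemma~\ref{lem:compact}, there is a sequence $\iota\to0$ along which $w^\iota\to w$ uniformly and $c_\iota\to c_0=1+O(N^{-s})$. Since $F(\cdot,y)$ is uniformly continuous, uniformly in $y$, Fubini's theorem shows that
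\[
g^\iota(y/N,y)\,dy\rightharpoonup F(y/N,y)\,d\mu(y)+e(y/N)\,dy.
\]
By weak continuity and rescaling, the function
\[
V(x):=c_0^{-1/k}\bigl(\widetilde u(x)+\eps^2w(x/\eps)\bigr)
\]
is continuous and $k$-admissible on $\R^n$, with $\sigma_k[V]=\widetilde f(x,x/\eps)\,\mu_\eps+\widetilde e\,dx$. By \eqref{eq:agree} and $8\rho\leq N\eps\leq9\rho$, we have in $\Omega\cap B_\rho(x_0)$
\[
\sigma_k[V]=\sigma_k[u^\eps],\qquad|V-u|\leq C\bigl(N^{-s}+\eps^2N^{2-s}\bigr)\leq C\eps^s.
\]
Proposition~\ref{prop:local} now gives \eqref{eq:rate} for $\eps\leq\eps_0$.

For $\eps_0<\eps\leq1$, it suffices to bound $u^\eps$. Choose $a>0$ with $\sigma_k(aI)=2\Lambda$, and solve $\sigma_k(aI+D^2v^\iota)=\Lambda\vartheta^\iota$ on $\T^n$ by Theorem~\ref{thm:cell}. By Lemmas~\ref{lem:rough} and~\ref{lem:compact}, a subsequence of $v^\iota$ converges uniformly as $\iota\to0$ to a function $v$ with $|v|\leq C$. For a fixed $x_*\in\Omega$, the function $U(x)=\frac a2|x-x_*|^2+\eps^2v(x/\eps)$ is $k$-admissible and bounded by $C$ on $\Omega$. Moreover, $\sigma_k[U]\geq\Lambda\mu_\eps\geq\sigma_k[u^\eps]\geq0$. Comparison gives
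\[
\min_{\partial\Omega}\varphi-\osc_{\overline\Omega}U\leq u^\eps\leq\max_{\partial\Omega}\varphi.
\]
Hence $\|u^\eps-u\|_{L^\infty(\Omega)}\leq C$, and \eqref{eq:rate} holds for all $0<\eps\leq1$.
\end{proof}

\end{document}
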